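# Cosmological, flat and power-law sectors for localized sources in 2+1 dimensional topologically massive gravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We classify the stationary, rotationally symmetric exteriors of localized sources in the full non-linear topologically massive gravity (TMG) without cosmological constant. An exterior that reaches infinite distance with unbounded orbit area belongs to exactly one of three sectors: the cosmological sector, the flat sector, or a power-law sector whose curvature falls off as $1/r$. The cosmological sector is open and is characterized by explicit inequalities at finite radius, while the other two have measure zero. The exterior of Edery and Paranjape is the special case in which an oscillating tail vanishes, and a thin ring of dust produces a non-zero tail. We also prove that smooth inhomogeneous source-free solitons exist in the cosmological and power-law sectors.

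## I. Introduction

In 2+1 dimensional Einstein gravity, the space-time outside a particle is a flat spinning cone [1]. Adding the gravitational Chern-Simons term gives the field a propagating mode of mass $\mu$ [2]. The vacuum equations then no longer fix the local geometry, and one must ask which exteriors a localized source can have.

Vuorio [3] found a curved homogeneous vacuum of TMG, now called timelike warped AdS$_3$. Sources in the flat background were studied by Deser [4] and by Edery and Paranjape [5]. In [6] the latter authors obtained a second, cosmological sector, in which the exterior is Vuorio's metric with a conical defect and a time helix. They assumed that the timelike Killing vector has constant norm, so their exterior is exactly homogeneous. They did not specify the matter.

Without that assumption the problem is much larger. Clément found asymptotically conical solutions, reduced the equations to a mechanical system and obtained its conserved angular momentum [7,8]. The spacelike counterpart of Vuorio's metric describes black holes [9], and the known exact solutions are reviewed in [10]. The work closest to ours is that of Ertl, Grumiller and Johansson [11]. They solved the special sectors of Clément's system and studied the generic sector numerically. There they found naked singularities, and solitons that approach warped AdS$_3$ with damped oscillations (see [12] for the linear perturbations). To our knowledge, the global behaviour of the generic solutions has not been determined.

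We determine it here for zero cosmological constant, with no smallness assumption. Let $r$ be proper radial distance and $A(r)$ the area element of the symmetry orbits. Call an exterior *unbounded* if it extends to $r=\infty$ and $A$ is unbounded. We prove that every unbounded exterior is of exactly one of three types:

- **Cosmological.** The Ricci eigenvalues tend to $(1,1,-2)\mu^2/9$, with corrections $O(e^{-\mu r/6})$.
- **Flat.** The metric approaches a flat metric exponentially.
- **Power-law.** The Ricci eigenvalues are asymptotic to $2/r^2$ and $\pm\mu/r$.

The first type is open in the data at the surface of the source, and the other two have measure zero. Thus almost every unbounded exterior is cosmological. We then construct regular interiors, including a smooth vacuum soliton of power-law type.

## II. Field Equations

We use signature $(-,+,+)$ and choose the orientation and unit of length so that $\mu=1$. The field equations are

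$$G_{\mu\nu}+\epsilon_\mu{}^{\alpha\beta}\nabla_\alpha S_{\beta\nu}=\kappa T_{\mu\nu},\qquad S_{\mu\nu}=R_{\mu\nu}-\tfrac14Rg_{\mu\nu},\tag{1}$$

where $\kappa$ may have either sign. Where the symmetry orbits are timelike, the general stationary, rotationally symmetric metric is

$$ds^2=dr^2+\gamma_{ij}(r)\,dx^idx^j,\qquad x^i=(t,\theta),\qquad A=\sqrt{-\det\gamma}.\tag{2}$$

Take null vectors $e_\pm$ tangent to the orbits and parallel along $\partial_r$, with $g(e_+,e_-)=1$ and $\epsilon(\partial_r,e_+,e_-)=1$. For the extrinsic curvature $k=\gamma'/2$ and the Ricci tensor, write

$$H=k_{+-}=\frac{A'}{2A},\quad a=k_{++},\quad b=k_{--},\quad P=R_{++},\quad Q=R_{--},$$

and put $u=ab$, $s=H^2-u$ and $\tau=R/4=-\kappa T^\mu{}_\mu/2$.

The orbits are flat, so $R^i{}_j=-(k'+2Hk)^i{}_j$ and $G_{rr}=s$. Hence $S_{rr}=s+\tau$ and $S_{+-}=-s/2$. For tangential vectors $X,Y$ one has
$$(\nabla_XS)(Y,\partial_r)=k(X,Y)S_{rr}-S(Y,kX).$$
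With these relations Eq. (1) becomes

$$\begin{aligned}
H'&=\tfrac12s-2H^2-\tau,\qquad a'=-2Ha-P,\qquad b'=-2Hb-Q,\\
P'&=(1-H)P+(\tfrac32s+\tau)a-\kappa T_{++},\\
Q'&=-(1+H)Q+(\tfrac32s+\tau)b+\kappa T_{--},
\end{aligned}\tag{3}$$

together with the constraint

$$s+aQ-bP=\kappa T_{rr}.\tag{4}$$

The $(r,\pm)$ components of the left side of (1) vanish identically.

In vacuum, the boost invariants $w=aQ+bP$ and $z=PQ$ obey a closed system:

$$\begin{aligned}
H'&=\tfrac12s-2H^2,& s'&=w-3Hs,\\
w'&=s-2z-3Hw+3us,\qquad& z'&=-2Hz+\tfrac32sw.
\end{aligned}\tag{5}$$

By (4), $2aQ=w-s$ and $2bP=w+s$, so that

$$N\equiv w^2-s^2-4uz=0.\tag{6}$$

This is preserved, since $N'=-6HN$. Conversely, any solution of (6) can be factored into $a,b,P,Q$. The three-dimensional variety $\Sigma=\{N=0\}$ is therefore the space of data for an exterior. The Ricci eigenvalues are $s$ and $-s/2\pm\sqrt z$.

Direct differentiation gives $u'=-4Hu-w$ and

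$$A''=sA,\qquad A^2F=\text{const},\qquad F\equiv H^2-us-z-Hw.\tag{7}$$

Up to normalization, the constant is the square of Clément's angular momentum [8]. Eliminating $z$ from (6) yields

$$(w+2Hu)^2=(H^2+u)^2+4u^3-4uF.\tag{8}$$

We will also use $D=z-\tfrac94s^2$, in terms of which

$$s''+6Hs'=s-9s^2-2D,\qquad D'+2HD=-3ss',\tag{9}$$

$$N=s'^2+6Hss'-s^2+9s^3-4uD,\qquad F=(1-4s)H^2-\tfrac54s^2-D-Hs'.\tag{10}$$

The metric is recovered from its Killing vectors $\xi=\xi^+e_++\xi^-e_-$, which satisfy $\nabla_r\xi=k\xi$. Where $u\ne0$, put $X=|a/b|^{1/4}\xi^+$ and $Y=|b/a|^{1/4}\xi^-$. Then $g(\xi,\xi)=2XY$ and

$$X'=\Big(H-\frac{s}{4u}\Big)X+\mathrm{sgn}(b)\sqrt{|u|}\,Y,\qquad
Y'=\Big(H+\frac{s}{4u}\Big)Y+\mathrm{sgn}(a)\sqrt{|u|}\,X.\tag{11}$$

For given $H$ and $s$, the equations for $a,b,P,Q$ are linear, and so then is the equation for $\xi$. The metric can thus be continued as long as $H$ and $s$ stay bounded.

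## III. Solving the Field Equations: Cosmological Sector

We first identify data that end in a singularity. Suppose that $s<0$ and $v\equiv w-s\le0$ at some radius. While $s<0$ we have $u>0$, and by (5) and (6)

$$v'=-\Big(1+3H+\frac{w+s}{2u}\Big)v+3us .$$

The last term is negative, so $v$ remains non-positive. Since $(A^{3/2}e^{-r}s)'=A^{3/2}e^{-r}v$, we get $s\le-c_1e^rA^{-3/2}$ from then on, with $c_1>0$.

By (7), $A$ is concave and grows at most linearly. If the solution existed for all $r$, we would have $A''\to-\infty$, contradicting $A>0$. It therefore ends at finite $r$. If $s$ were bounded there, $A$ would be bounded away from zero and $H$ would be bounded, so the solution could be continued. Hence

$$s<0,\quad w\le s\quad\Longrightarrow\quad\text{a curvature singularity at finite distance.}\tag{12}$$

Next consider a zero of $s$ at which $H>0$. If $w=0$ there, then $z=0$ by (6), and $s\equiv0$ by uniqueness. If $w<0$, then (12) applies immediately afterwards. An unbounded exterior with $s\not\equiv0$ therefore falls under one of two cases:

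(i) $H>0$ and $s>0$ from some radius on;

(ii) $H>0$ and $s<0$ everywhere.

Indeed, if $H$ and $s$ are both positive at one point, convexity of $A$ keeps $H$ positive while $s>0$, and $s$ cannot reach zero. Otherwise $s<0$ wherever $H>0$, so $A'$ increases inwards from any point where it is positive. Such points occur at arbitrarily large $r$, which gives (ii). In both cases $A\to\infty$ and $F\to0$.

In case (ii), $H'<-2H^2$ gives $H\to0$. Also $u>0$ is integrable, because $2H'=-3H^2-u$. Eq. (8) bounds $|u'|$ wherever $u\le1$, so $u\to0$. Then $w\to0$ by (8) and $z\to0$ by (7). The solution tends to the origin $O$ of the space $(H,s,w,z)$. The same is true if $s\equiv0$.

For case (i), we note that *a solution stays bounded as long as $H>0$ and $s>0$.* On such an interval $|F|$ does not increase. The function $H$ can increase only where $u<-3H^2$, and there (8) gives $4u^2\le|u|+4|F|$. This bounds $H$. Then $u<H^2$ is bounded above, Eq. (8) bounds $u$ below and bounds $w$, and (7) bounds $z$.

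The limit set $\omega$ of the solution is thus compact and invariant, and on it $F=0$, $H\ge0$ and $s\ge0$. To find $\omega$ we construct a monotone function, as is done for homogeneous cosmologies [13]. Where $u=-\sigma^2<0$, with $\sigma>0$, define

$$p=\sigma'+H\sigma,\qquad \Gamma=\frac{\sigma^2-H^2}{2\sigma},\qquad h=\frac H\sigma,\qquad \chi=\arctan\frac{p}{\sigma^2}.$$

Then $w=2\sigma(p+H\sigma)$, and Eqs. (8) and (5) give

$$F=p^2+\sigma^4-\Gamma^2,\qquad p'=-2Hp-2\sigma^3+\frac{s\Gamma}{2\sigma^2},\tag{13}$$

$$\chi'=-2\sigma+\frac{s\Gamma}{2(p^2+\sigma^4)}.\tag{14}$$

The region $\Omega=\{F=0,\ \sigma>H>0\}$ cannot be left as $r$ increases. The inequality $H'\ge-2H^2$ keeps $H$ positive, and $\sigma=H$ would give $F>0$. In $\Omega$,

$$\chi'=\sigma\,\frac{3h^2-1}{1-h^2},\qquad(\ln H)'=\sigma\,\frac{1-3h^2}{2h},$$

and therefore

$$\Big(\ln H+\frac{\chi}{\sqrt3}\Big)'=\sigma\,\frac{(1-\sqrt3h)^2(1+\sqrt3h)(\sqrt3+h)}{2\sqrt3\,h\,(1-h^2)}\ \ge0.\tag{15}$$

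Since $|\chi|<\pi/2$, the function $H$ stays bounded away from zero along an orbit in $\Omega$. The limit set of that orbit lies in $\Omega$. The monotone function is constant on this limit set, so $h\equiv1/\sqrt3$ there. Then $H$ and $\sigma$ are constant, $p=H\sigma$, and $F=0$ reads $12H^4=H^2/3$. Every orbit in $\Omega$ thus tends to the equilibrium

$$V:\qquad H=\tfrac16,\qquad s=\tfrac19,\qquad s'=D=0 .$$

Linearizing (9) and the equation for $H$ at $V$ gives the characteristic polynomial

$$(\lambda+\tfrac23)(\lambda+1)(\lambda^2+\tfrac13\lambda+\tfrac13).\tag{16}$$

The roots are $-\frac23$, $-1$ and $(-1\pm i\sqrt{11})/6$, so $V$ attracts a full neighbourhood.

Suppose now that $\omega$ contains a point with $u<-H^2$. Its orbit enters $\Omega$, because $H'>0$ if $H=0$. Hence $V\in\omega$, and the exterior converges to $V$.

Otherwise $s\le2H^2$ on $\omega$, so $H'\le-H^2$ there. A positive $H$ would then blow up at a smaller value of $r$, which is impossible in a compact invariant set. So $H=s=0$ on $\omega$, and (6) and (7) give $\omega=\{O\}$.

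We have shown that *every unbounded exterior tends either to $V$ or to $O$.* Those that tend to $V$ form the cosmological sector, which is open in $\Sigma$.

We now find their metric. By (16) the distance to $V$ is $O(e^{-r/6})$, so the non-linear terms are $O(e^{-r/3})$. Variation of constants gives

$$s=\tfrac19+c\,e^{-r/6}\cos\Big(\frac{\sqrt{11}}6\,r+\delta\Big)+O(e^{-r/3}),\tag{17}$$

with constants $c$ and $\delta$. For $b>0>a$, the matrix of (11) is

$$\begin{pmatrix}1/2&\sigma_0\\-\sigma_0&-1/6\end{pmatrix}+O(e^{-r/6}),\qquad\sigma_0=\frac1{\sqrt{12}}.$$

The constant matrix has eigenvalues $0$ and $1/3$, with eigenvectors $v_0=(2\sigma_0,-1)$ and $v_1=(6\sigma_0,-1)$. The perturbation is integrable, so asymptotic integration [14] gives two Killing vectors with components $v_0+O(e^{-r/6})$ and $e^{r/3}(v_1+O(e^{-r/6}))$. The scalar products $v_0\cdot v_0$, $v_0\cdot v_1$ and $v_1\cdot v_1$ are $-4\sigma_0$ times $1$, $2$ and $3$. For $a>0>b$ their signs are reversed. Hence there are independent constant combinations $\alpha,\beta$ of $dt,d\theta$ such that

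$$ds^2=dr^2\pm\Big[e^{2r/3}\beta^2-\big(\alpha+2e^{r/3}\beta\big)^2\Big]+O(e^{-r/6}).\tag{18}$$

Here and below, errors are measured in the orthonormal frame of the displayed metric. The sign is that of $b$, and so also of $P$, at large $r$. The upper sign gives Vuorio's space-time and the lower sign its spacelike counterpart [9]. If some constant combination of $\partial_t$ and $\partial_\theta$ stays timelike at infinity, the sign is the upper one.

The tail in (17) vanishes only for homogeneous exteriors. The oscillating eigenvectors have non-zero $s$ component, so a solution with $c=0$ lies on the two-dimensional strong stable manifold of $V$. At $V$, the differential $dN$ is a non-zero left eigenvector for the eigenvalue $-1$. Thus $\Sigma$ cuts this manifold in a single curve, which must be the invariant line $s=1/9$, $s'=D=0$.

The exterior of [6] has $A\propto\sinh(r/3)$ and lies on this line. Its mass and spin enter only through a linear change of $(t,\theta)$. It is therefore a single orbit in the two-parameter family of cosmological orbits.

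## IV. Solving the Field Equations: Flat and Power-Law Sectors

We turn to unbounded exteriors that tend to $O$. We use Perron's theorem in the following form ([14], Chapter X, Section 11). If $y'=Ly+o(|y|)$ as $r\to\infty$, with $L$ constant and $y\neq0$, then $r^{-1}\ln|y|$ tends to the real part of an eigenvalue of $L$. Moreover, the components of $y$ that belong to eigenvalues with other real parts are $o(|y|)$.

By (5), the vector $y=(H^2,s,w,z)$ obeys such an equation with $Ly=(0,w,s-2z,0)$. The eigenvalues are $0,0,\pm1$. The exponent $+1$ is excluded because $y\to0$. The exponent $-1$ is excluded because $A\to\infty$ means that $H$ is not integrable. Hence $w$ and $s-2z$ are $o(|y|)$, and $|y|$ is comparable to $H^2+|z|$.

The constraint (6) can be written

$$4z(H^2-z)=w^2-(s-2z)^2=o\big((H^2+|z|)^2\big).$$

By continuity there are only two possibilities:

$$(s,w,z)/H^2\to(0,0,0)\qquad\text{or}\qquad(s,w,z)/H^2\to(2,0,1).\tag{19}$$

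In the first, $(1/H)'\to2$ and $z=(w^2-s^2)/4u=o(|s|+|w|)$. So $(s,w)'=(w,s)+o(|s|+|w|)$. A second use of Perron's theorem shows that $s$, $w$ and $z$ are $O(e^{-\lambda r})$ for every $\lambda<1$. By (7), $A$ is a positive multiple of $r-r_*$, for some $r_*$, up to errors of that order.

Now $u>0$, and $a$ and $b$ have the same sign. If both are positive, Eq. (11) for $Z_\pm=(X\pm Y)/\sqrt2$ reads

$$Z_\pm'=(H\pm\sqrt u)Z_\pm-\frac s{4u}Z_\mp,\qquad g(\xi,\xi)=Z_+^2-Z_-^2.\tag{20}$$

Thus $Z_+/(r-r_*)$ and $Z_-$ obey a linear system with exponentially small coefficients. If $a$ and $b$ are negative, $Z_+$ and $Z_-$ exchange roles in the differential equation. We obtain the flat sector,

$$ds^2=dr^2\pm\big[(r-r_*)^2\beta^2-\alpha^2\big]+O(e^{-\lambda r}),\tag{21}$$

which contains the spinning cones of [4,5].

In the second possibility, $(1/H)'=2-s/2H^2\to1$. This is the power-law sector:

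$$H\sim\sigma\sim\frac1r,\qquad s\sim\frac2{r^2},\qquad z\sim\frac1{r^2},\qquad A=r^{2+o(1)}.\tag{22}$$

*Eqs. (18), (21) and (22) exhaust the unbounded exteriors.*

To see how special the last two sectors are, put $\hat s=s/H^2$ and $\hat w=w/H^2$. On $\Sigma$, away from $\hat s=1$,

$$\begin{aligned}
H'&=H^2(\tfrac12\hat s-2),\qquad \hat s'=\hat w+H\hat s(1-\hat s),\\
\hat w'&=\hat s-\frac{\hat w^2-\hat s^2}{2(1-\hat s)}+H(1-\hat s)(\hat w+3H\hat s).
\end{aligned}$$

By (19), the solutions in question tend to $(H,\hat s,\hat w)=(0,0,0)$ or $(0,2,0)$. The vector field is smooth at both points, with eigenvalues $0,\pm1$. An orbit that stays near such a point lies on its local centre-stable manifold, which is a $C^1$ surface [15]. Transporting these two surfaces inwards by integer distances, we find that *the flat and power-law data lie on countably many surfaces in $\Sigma$, and so have measure zero.*

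We need one more property of the power-law sector. For any fixed $0<\eta\le1$,

$$F\le(1-\eta)\sigma^4\ \text{ for all large }r\quad\text{is impossible in (22).}\tag{23}$$

Otherwise (13) would give $\Gamma^2\ge\eta(p^2+\sigma^4)>0$. The last term of (14) would then have a fixed sign, and its modulus would be at least $\eta\sigma(1+h^2)/|1-h^2|$. Since $h\to1$ and $\sigma\sim1/r$, the bounded angle $\chi$ would diverge.

This leads to a test at finite radius. Suppose that at some point of an exterior

$$H>0,\qquad s>2H^2,\qquad F\le H^4.\tag{24}$$

Note that $F/H^4=A^2F/(AH^2)^2$ and $(AH^2)'=AH(s-2H^2)$. While $s>2H^2$, the ratio $F/H^4$ therefore decreases strictly if it is positive, and otherwise stays non-positive. Reaching $s=2H^2$, that is $\sigma=H$, would require $F\ge H^4$ by (13). So (24) persists.

By the bounds of Section III, the solution extends to $r=\infty$ with $A\to\infty$. It is not flat, because $s>2H^2$. It is not of power-law type, by (23). Conversely, (24) holds strictly at $V$. Hence *an exterior is cosmological if and only if (24) holds at some radius.*

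## V. Regular Interiors

We first show that ordinary matter supports the cosmological sector. Take Vuorio's regular solution for $r\le r_1$. Surround it by dust, $T_{\mu\nu}=\varepsilon U_\mu U_\nu$, with any smooth density $\varepsilon(r)\ge0$ supported in $[r_1,r_2]$ and with $M=\int\varepsilon\,dr$ small and positive. For a unit timelike $U$ tangent to the orbits, Eq. (3) gives

$$(s+aQ-bP)'=-3H(s+aQ-bP)+\kappa\varepsilon\,k(U,U).$$

The constraint (4) is thus preserved if $k(U,U)=0$, that is, if the dust follows circular geodesics.

In Vuorio's metric, $U=\partial_t$ solves this quadratic equation. The root is simple because the discriminant is $s=1/9$. It therefore continues to a smooth timelike function of $(H,a,b)$ nearby, and (3) becomes a closed regular system. By Gronwall's inequality, its solution differs from Vuorio's by $O(M)$ on $[r_1,r_2]$. Since the cosmological sector is open, the exterior has the form (18), with the upper sign.

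Inside the dust $s'=w-3Hs-\kappa\varepsilon H$, and $w-3Hs=O(M)$. Hence

$$s(r_2)-\tfrac19=-\kappa\int\varepsilon H\,dr+O\big(M(r_2-r_1)\big).$$

For a thin ring this is non-zero. *A light, thin ring of dust, which obeys the dominant energy condition, has a cosmological exterior with $c\ne0$.*

We now consider vacuum solutions with a regular axis at $r=0$, normalized by $A'(0)=1$. With $f=2rH-1$ and $j=rs'$, the equations are

$$\begin{aligned}
rf'&=-f-f^2+r^2s,& rs'&=j,\\
rj'&=-2j-3fj+r^2(s-9s^2-2D),\qquad& rD'&=-(1+f)D-3sj.
\end{aligned}$$

Smoothness and rotational symmetry require $(f,s,j,D)=(0,s_0,0,0)$ on the axis. In the variable $r^2$ this is a Briot-Bouquet system, whose linearization has eigenvalues $-\frac12,0,-1,-\frac12$. When no eigenvalue is a positive integer, such a system has a unique analytic solution with the given initial value [16]. This solution depends continuously on $s_0$. Any smooth solution has the same Taylor series, and so coincides with it by Gronwall's inequality. The constraint holds because $A^3N$ is constant and $N$ is bounded near the axis.

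Choose $a,b>0$. By (20), the pair $(Z_+/r,Z_-)$ obeys a linear system with odd analytic coefficients. Let $\partial_\theta$ and $\partial_t$ have initial values $(1,0)$ and $(0,1)$. Then $\gamma_{ij}$ is even and analytic, with

$$\gamma_{\theta\theta}=r^2+O(r^4),\qquad\gamma_{t\theta}=O(r^2),\qquad\gamma_{tt}=-1+O(r^2).$$

The metric is therefore smooth at the axis. This one-parameter family corresponds to the local solutions with analytic centre of [11]. Minkowski space has $s_0=0$ and Vuorio's solution has $s_0=1/9$. Evaluating (10) on the axis gives

$$A^2F=\tfrac14(1-4s_0).\tag{25}$$

If $s_0<0$, then $w\approx3Hs<s$ near the axis, and the solution is singular by (12).

If $s_0>0$, there are two alternatives. Either $s$ crosses zero transversally, which is an open condition on $s_0$ and leads to a singularity. Or $s$ stays positive, and the bounds of Section III give a smooth metric on $\mathbb R^3$ with an unbounded exterior. We call the latter a soliton.

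No soliton lies in the flat sector. There $A^2F\to A'(\infty)^2/4$, which exceeds $1/4$ because $A$ is strictly convex. This contradicts (25).

There is also no soliton with $s_0\ge1/4$. In that range $F\le0$, so (23) excludes the power-law sector. To reach $V$ the solution would have to cross $\sigma=H$, where $F>0$.

On the other hand, every sufficiently small $s_0>0$ gives a cosmological soliton. Write (9) as

$$(A^3s')'=A^3(s-9s^2-2D),\qquad(AD)'=-3Ass'.$$

These show that $s'>0$ and $-\frac32s^2\le D<0$ as long as $s\le1/9$. If $s$ never reaches $1/9$, the solution cannot tend to $O$, and we are done.

Otherwise let $s$ first reach $1/9$ at $\bar r$. Up to that radius $s''\le s$, so $s'\le s$ and $\bar r\ge\ln(1/9s_0)$. Since $A\ge r$, Eq. (25) shows that $F(\bar r)\to0$ as $s_0\to0$. Also $(H-s/3)'>0$ wherever $H=s/3$, so $H(\bar r)\ge1/27$.

At $\bar r$ the constraint reads $s'^2+6Hss'=4uD$. Hence $-s\le u<0$ and $-D\ge\frac32Hs'$. Eq. (10) now gives

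$$F\ge\tfrac59\big(H^2-\tfrac1{36}\big).$$

For small $s_0$ this forces $H^2<1/18$, so all three conditions (24) hold at $\bar r$.

Every cosmological soliton has the upper sign in (18). Since $P,Q>0$ near the axis, it suffices to show that $z$ never vanishes. By (25) and $A'\ge1$, we have $0<F<H^2$. At a first zero of $z$, Eqs. (5) and (6) give $w=-s$. Then $F<H^2$ gives $u>H$, and so $H>1$.

But $w$ is positive near the axis, so it must have vanished earlier, and there $u<0$ by (6). At the first zero of $u$, still earlier, $w=s=H^2$ and $F=H^2-z-H^3>0$, so $H<1$. Finally, $H$ cannot rise back to $1$. That would need $\sigma^2\ge3$, and (13) would give $F\ge\sigma^4-\sigma^2/4>H^2$. Thus $z$ stays positive.

The cosmological values of $s_0$ form an open subset of $(0,\frac14)$ containing $\frac19$. Let $s_*$ be the upper end of the component that contains $\frac19$. The singular values also form an open set, so $s_*$ is neither cosmological nor singular. It gives a soliton, and we have excluded the flat sector. We conclude:

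- *For $s_0<0$ and for $s_0\ge\frac14$, the solution is singular at finite distance.*
- *For all small $s_0>0$, and for $s_0$ in an open interval that contains $\frac19$ and ends at some $s_*\in(\frac19,\frac14)$, it is a smooth soliton asymptotic to Vuorio's space-time. Its tail is non-zero unless $s_0=\frac19$.*
- *For $s_0=s_*$, it is a smooth soliton in the power-law sector.*

In conclusion, stationary, rotationally symmetric sources in TMG have exactly three sectors of unbounded exteriors, and all three occur. The cosmological sector, found in [6] under a restrictive ansatz, is the generic one. The power-law sector appears on its boundary. We have not shown that $s_*$ is the only power-law value of $s_0$, and we have not treated exteriors with bounded $A$ or a non-zero cosmological constant. The attraction to Vuorio's metric proved here is radial, and stability in time remains a separate question.
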